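\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\PCP{{\mathbf{PCP}}}
\def\GPCP{{\mathbf{GPCP}}}
\def\KPCP{{\mathbf{KPCP}}}
\def\Z{{\mathbb{Z}}}
\def\CN{{\mathcal{N}}}
\def\CX{{\mathcal{X}}}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\PSL}{PSL}

\title{The Post correspondence problem with few pairs in free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the number of pairs at which the general Post correspondence problem becomes undecidable in a non-abelian free group: $\GPCP_n$ is decidable for $n\le 2$ and undecidable for $n\ge 3$. Thus the endomorphism double twisted conjugacy problem in $F_n$, which Myasnikov, Nikolaev and Ushakov proved undecidable for $n\ge 32$, is decidable if and only if $n\le 2$. The same threshold holds for the homogeneous problem when a solution is required to have a non-trivial value. When every non-trivial word is admitted as a solution, we show that the homogeneous problem is decidable for two pairs and undecidable for four. In the modular group and in the braid group $B_3$ all these problems are undecidable already for two pairs.
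\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Myasnikov, Nikolaev and Ushakov \cite{MNU} studied the Post correspondence problem $\PCP$ and its non-homogeneous version $\GPCP$ in arbitrary groups. One of their main results says that $\GPCP_n$, the problem with at most $n$ pairs, is undecidable in non-abelian free groups for $n\ge 32$. Equivalently, the endomorphism double twisted conjugacy problem is undecidable in the free group $F_n$ for $n\ge 32$. They left the smaller ranks open. The purpose of this paper is to settle all of them.

\subsection{The number of pairs}

In free monoids both problems are decidable for two pairs, by a theorem of Ehrenfeucht, Karhum\"aki and Rozenberg \cite{EKR}. Neary \cite{Neary} proved that $\PCP$ is undecidable for five pairs, and Halava and Salo \cite{HS} have recently lowered this to four.

In free groups the gap has been much wider. The bound $32$ comes from a reduction from the word problem. Combined with the standard embedding into a two-generator group, the same reduction needs only $\ell+2$ pairs for a group with $\ell$ relators. The nine-relator group with undecidable word problem of Kegel, Li and Ren \cite{KLR} therefore gives undecidability of $\GPCP_{11}$. The homogeneous problem in free groups was proved undecidable in 2026 by Carvalho \cite{Carvalho}; in his construction the number of pairs grows with the tag system being simulated.

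On the positive side, Ciobanu and Logan \cite{CL} solved $\PCP$ for immersions of free groups, and Logan \cite{Logan} bounded the rank of equalizers for two pairs. Decidability of $\PCP$ for two pairs in free groups is recorded as open by Ciobanu, Levine and Logan \cite{CLL}, who show that their version of this problem is undecidable in a certain hyperbolic group.

\subsection{Results}

In Section \ref{se:three} we show that $\GPCP_3$ is undecidable in every finitely generated group with a non-abelian free subgroup (Theorem \ref{th:three} and Corollary \ref{co:over}). The same holds for the version of $\PCP_3$ used in \cite{CLL}, which we denote by $\KPCP_3$. For $\PCP$ as defined in \cite{MNU} we obtain undecidability with four pairs (Theorem \ref{th:four}). The proofs do not use groups with undecidable word problem. In Section \ref{se:machines} we store a whole register machine in the image of a single generator under a virtual endomorphism. In $\PSL_2(\Z)$ this can be done with a domain of rank two, and the braid relation accounts for the third pair.

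In Section \ref{se:two} we prove that $\GPCP_2$, $\PCP_2$ and $\KPCP_2$ are decidable in free groups (Theorem \ref{th:two}). Together these results give the exact threshold (Theorem \ref{th:main}): \emph{in a non-abelian free group each of $\GPCP_n$ and $\KPCP_n$ is decidable if and only if $n\le 2$, and so is the endomorphism double twisted conjugacy problem in $F_n$.} The one case that we do not settle is $\PCP_3$ in the sense of \cite{MNU}. We give no complexity bound for two pairs.

Several ideas are borrowed. Bartholdi and Mitrofanov \cite{BM} simulated register machines in self-similar groups, keeping the counters in the exponents of a conjugating word. Prescribing sections by means of commutators is a standard device for branch groups. We also use Conway's functions \cite{Conway}, Mihailova's subgroup \cite{Mihailova}, and the derived graph of Goldstein and Turner \cite{GT}, a form of which is used in \cite{Carvalho} as well. Replacing an instance by a sequence of successors of bounded complexity, as we do in Section \ref{se:two}, goes back to \cite{EKR}.

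\section{Post correspondence problems}
\label{se:PCP}

\subsection{Three problems in groups}

Let $G$ be a finitely generated group. We identify a list of pairs $(g_1,h_1),\ldots,(g_k,h_k)$ of elements of $G$ with the homomorphisms $\phi,\psi:F_k\to G$ sending the $i$th generator $x_i$ to $g_i$ and $h_i$. In each problem below $k\le n$.

\medskip
\noindent{\bf The general problem $\GPCP_n(G)$:} Given $\phi,\psi$ and constants $q,z\in G$, decide if $q\phi(w)=\psi(w)z$ for some $w\in F_k$.

\medskip
\noindent{\bf The homogeneous problem $\PCP_n(G)$:} Given $\phi,\psi$, decide if $\phi(w)=\psi(w)$ for some $w\in F_k$ that is not a law of $G$.

\medskip
\noindent{\bf The kernel-based problem $\KPCP_n(G)$:} Given $\phi,\psi$, decide if $\phi(w)=\psi(w)\ne 1$ for some $w\in F_k$.

\medskip
If $G$ contains $F_2$, the condition on $w$ in $\PCP_n$ just says that $w\ne1$. In $\GPCP_n$ one may assume $z=1$ \cite[Lemma 2.1]{MNU}. Undecidability of each problem passes from a finitely generated subgroup to the whole group, so the answer is the same in all non-abelian free groups of finite rank. The endomorphism double twisted conjugacy problem in $F_n$ is $\GPCP_n(F_n)$ \cite[Proposition 3.2]{MNU}.

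We write $[g,h]=ghg^{-1}h^{-1}$, and $\langle R\rangle_G$ for the normal closure of $R$ in $G$.

\subsection{Twisted conjugacy for partial endomorphisms}

Let $L\le G$ and let $\theta:L\to G$ be a homomorphism. Each iterate $\theta^k$ is a homomorphism defined on a subgroup of $L$. The group $L$ acts on $G$ on the right by
$$
q\cdot c=c^{-1}q\,\theta(c).
$$
We denote the stabilizer of $q$ by $\St(q)$. If $\theta^k(q)$ is defined, then
\begin{equation}\label{eq:orbit}
q\cdot c=\theta^k(q)\qquad\text{for } c=q\,\theta(q)\cdots\theta^{k-1}(q).
\end{equation}
When $L$ is free of rank $n$, asking whether $q$ and $z$ lie in one orbit is an instance of $\GPCP_n(G)$. Asking whether $\St(q)\ne1$ is an instance of $\KPCP_n(G)$, and also of $\PCP_n(G)$ if $G$ contains $F_2$.

\section{Register machines and virtual endomorphisms}
\label{se:machines}

In this section $L$ is a finitely generated free subgroup of finite index in a group $G$.

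\subsection{Programmable families}

Let $H$ be the free group with basis $a,\tau$, and put $b=\tau a\tau^{-1}$. Suppose that for every $u\in H$ we are given homomorphisms $\iota_u:H\to G$ and $\theta_u:L\to G$. For $g,h\in H$, with $u$ understood, we write
$$
g\Rightarrow^k h
$$
if $\theta_u^k(\iota_u(g))$ is defined and equals $\iota_u(h)$. We omit $k$ when $k=1$. Relations with the same $k$ can be multiplied and inverted, and $g\Rightarrow 1$ implies $g\Rightarrow^k1$ for all $k\ge1$.

\begin{definition}
The family $(\iota_u,\theta_u)$ is \emph{programmable} if there are $d\ge1$, $t\in H$ and a map $\pi:H\to H$, all independent of $u$, such that the following holds for every $u$:
\begin{itemize}
\item[(P1)] $\tau^2\Rightarrow1$;
\item[(P2)] $\pi(g)\Rightarrow^d g$ and $\tau\pi(g)\tau^{-1}\Rightarrow1$ for all $g\in H$;
\item[(P3)] $t\Rightarrow^d u$;
\item[(P4)] no two of the elements $\iota_u(a^iba^{-i})$, $0\le i\le3$, commute.
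\end{itemize}
\end{definition}

In such a family the single word $u$ can hold any finite table of substitutions.

\begin{lemma}\label{le:table}
Fix a programmable family and a finite set $\CX$. There are $j\ge1$ and elements $\hat X\in H$, $X\in\CX$, with the following property. For every map $W:\CX\times\{0,1\}\to H$ there is $u\in H$ such that
$$
\tau^e\hat X\tau^{-e}\Rightarrow^j W(X,e)\qquad (X\in\CX,\ e\in\{0,1\}).
$$
\end{lemma}

\begin{proof}
Put $g_0\diamond g_1=\pi(g_0)\,\tau^{-1}\pi(g_1)\tau$. By (P1) and (P2),
\begin{equation}\label{eq:pair}
\tau^e(g_0\diamond g_1)\tau^{-e}\Rightarrow^d g_e\qquad(e=0,1).
\end{equation}
Assign to the pairs $(X,e)$ distinct binary strings $v(X,e)$ of a common length $r$. For binary strings $v$ define
$$
m_\emptyset=1,\qquad m_{ev}=\pi(m_v)\tau^e,\qquad t_v=\pi(m_v)\,t\,\pi(m_v)^{-1}.
$$
Put $\hat X=t_{v(X,0)}\diamond t_{v(X,1)}$ and $j=(r+2)d$.

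Given $W$, put $u_{v(X,e)}=W(X,e)$, put $u_v=1$ for the other strings of length $r$, and put $u_v=u_{v0}\diamond u_{v1}$ for shorter strings. Take $u=u_\emptyset$. By (P2) and \eqref{eq:pair} we have $m_{ev}u_{v'}m_{ev}^{-1}\Rightarrow^d m_vu_{v'e}m_v^{-1}$ whenever $|v'|<r$. Hence for $v=v(X,e)$
$$
\tau^e\hat X\tau^{-e}\Rightarrow^d t_v\Rightarrow^d m_vum_v^{-1}\Rightarrow^{rd}u_v=W(X,e),
$$
as required.
\end{proof}

\subsection{Two kinds of stabilizers}

The next lemma will distinguish the two possible outcomes of a computation.

\begin{lemma}\label{le:stab}
Let $\theta:L\to G$ be a homomorphism, $j\ge1$ and $\lambda\in\{1,2\}$. Suppose that $X,Y\in L$ satisfy $\theta^j(X)=X^\lambda$ and $\theta^j(Y)=Y^\lambda$, and that $Y$ commutes with neither $X$ nor $\theta(X)$. Put $z_n=[X^n,Y^n]$.
\begin{itemize}
\item[1)] If $\lambda=1$, then $\St(z_n)\cap[L,L]\ne1$ for all large $n$.
\item[2)] If $\lambda=2$, then $\St(z_n)=1$ for all large odd $n$.
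\end{itemize}
\end{lemma}

\begin{proof}
All iterated images of $X$ and $Y$ lie in $L$. Put $X_i=\theta^i(X)$ and $Y_i=\theta^i(Y)$ for $0\le i<j$. Then $\theta^{kj+i}(z_n)=[X_i^{\lambda^kn},Y_i^{\lambda^kn}]$. So the infinite product
\begin{equation}\label{eq:ray}
z_n\,\theta(z_n)\,\theta^2(z_n)\cdots
\end{equation}
is a sequence of \emph{blocks}, each of which is a power of one of the \emph{bases} $X_i,Y_i$. Consecutive bases do not commute. Indeed, if $\theta^i(Y)$ commuted with $\theta^i(X)$ or $\theta^{i+1}(X)$, then, applying $\theta^{j-i}$, we would find that $Y^\lambda$ commutes with $X^\lambda$ or $\theta(X)^\lambda$, which is impossible in the free group $L$.

Fix a free basis of $L$. The cancellation between powers of two non-commuting elements is bounded independently of the exponents. Hence for large $n$ every non-empty product of consecutive blocks is non-trivial, and \eqref{eq:ray} converges to an infinite reduced word $\xi_n$. If $\lambda=1$, then $z_n\theta(z_n)\cdots\theta^{j-1}(z_n)$ is a non-trivial element of $[L,L]$, and it fixes $z_n$ by \eqref{eq:orbit}. This proves 1).

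Now let $\lambda=2$. The subgroup $L_1=\theta^{-1}(L)$ has finite index in $L$ and contains $\St(z_n)$. Choose a representative $\bar w$ of each coset $L_1w$ in $L$, with $\bar 1=1$, and put $\hat\theta(w)=\theta(w\bar w^{-1})$. The group $L$ acts on the pairs $(s,g)$, where $s$ is a representative and $g\in L$, by
$$
(s,g)\cdot w=(\overline{sw},\ w^{-1}g\,\hat\theta(sw)).
$$
The stabilizer of $(1,z_n)$ is $\St(z_n)$. We must show that the component of $(1,z_n)$ in the Schreier graph of this action is a tree.

For $g\ne1$ the \emph{forward edge} of $(s,g)$ is the edge leaving it whose label is the first letter of $g$. Following forward edges as long as possible gives the \emph{forward path} of a vertex. Call $(s,g)$ \emph{exceptional} if $|g|\le|\hat\theta(se)|$ for some letter $e$. There are finitely many exceptional vertices.

\medskip
\noindent{\bf Claim 1.} If the forward path of a vertex $v$ contains infinitely many vertices and meets no forward path of an exceptional vertex, then the component of $v$ is a tree.

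\medskip
If $(s,g)$ is not exceptional and $g$ does not begin with $e$, then $e^{-1}g\hat\theta(se)$ begins with $e^{-1}$. So every edge at a non-exceptional vertex is the forward edge of one of its ends. The vertices whose forward paths meet that of $v$ are non-exceptional, hence they form the whole component. A simple cycle in this component has as many edges as vertices, so it would contain the forward edge of each of its vertices. Their forward paths would then stay in a finite set, a contradiction.

\medskip
\noindent{\bf Claim 2.} For large $n$ the forward path of $(1,z_n)$ has label $\xi_n$.

\medskip
Let $w$ be a prefix of $\xi_n$. Then $w=ph$, where $p$ is a product of some initial blocks and a partial power from the next block, and $|h|$ is bounded independently of $n$ and $w$. Since $p\in L_1$, the second coordinate of $(1,z_n)\cdot w$ is
$$
h^{-1}\,\bigl(p^{-1}z_n\theta(p)\bigr)\,\hat\theta(h).
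$$
The element $z_n\theta(p)$ is again an initial part of \eqref{eq:ray}, and it ends four blocks later than $p$. Thus $p^{-1}z_n\theta(p)$ contains three complete blocks, and the length of its common prefix with $p^{-1}\xi_n$ tends to infinity with $n$, uniformly in $p$. So for large $n$ the displayed element begins with the same letter as $h^{-1}p^{-1}\xi_n=w^{-1}\xi_n$. This proves the claim.

\medskip
\noindent{\bf Claim 3.} For large odd $n$ the word $\xi_n$ is not eventually periodic, and it has a common tail with $\xi_{n'}$ for only finitely many odd $n'$.

\medskip
View $\xi_n$ as a ray in the Cayley tree of $L$. Apart from bounded pieces at its ends, each block runs along a translate of the axis of its base. Consecutive blocks give distinct translates, and distinct translates of these finitely many axes have bounded overlap. Therefore the intersections of the ray with the translates of the axis of $X$ have lengths $O(1)$ or $2^kn\ell+O(1)$, where $\ell$ is the translation length of a base. With $\ell=\ell_X$, the translation length of $X$, every $k$ occurs. These lengths are finite and unbounded, so the ray is not eventually periodic. If $\xi_n$ and $\xi_{n'}$ have a common tail, then comparing the lengths for large $k$ gives $n/n'=2^i\ell/\ell_X$ for some $\ell$ and some $i\in\Z$. As $n$ and $n'$ are odd, $\ell$ determines $i$. This proves the claim.

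\medskip
By Claims 2 and 3 the forward path of $(1,z_n)$ repeats no vertex, and only finitely many of these paths, for $n$ odd, meet the forward path of a given vertex. Now 2) follows from Claim 1.
\end{proof}

\subsection{The simulation}

We use register machines in the form given by Conway \cite{Conway}.

\begin{lemma}\label{le:conway}
There are $m\ge2$, integers $\mu_r\ge1$ and $\nu_r\ge0$ for $0\le r<m$, and disjoint sets $R_1,R_2$ of residues modulo $m$ with the following property. Put $f(mk+r)=\mu_rk+\nu_r$. Let $\CN_\lambda$ be the set of $N\ge0$ such that the sequence $f(N),f^2(N),\ldots$ has a term with residue in $R_1\cup R_2$, and the first such term has residue in $R_\lambda$. Then $\CN_1$ and $\CN_2$ are recursively inseparable.
\end{lemma}

\begin{proof}
Take a register machine \cite{Minsky} with two halting states such that the sets of inputs leading to them are recursively inseparable. Assign distinct primes to its states and registers, and let $m$ be their product. Encode a configuration by the prime of its state times the primes of the registers raised to their contents. One step multiplies the code $N$ by a fraction $P/Q$ that depends only on the residue $r$ of $N$, where $Q$ divides both $N$ and $m$. Put $\mu_r=mP/Q$ and $\nu_r=rP/Q$, and choose these numbers arbitrarily for the remaining residues. Let $R_\lambda$ consist of the residues of the configurations in the $\lambda$th halting state.
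\end{proof}

\begin{theorem}\label{th:simulation}
For every programmable family there are $u\in H$, an element $z\in[L,L]$ and a computable sequence $q_N\in[L,L]$ such that the following holds for $\theta=\theta_u$.
\begin{itemize}
\item[1)] If $N\in\CN_1$, then $q_N\cdot c=z$ for some $c\in[L,L]$, and $\St(q_N)\cap[L,L]\ne1$.
\item[2)] If $N\in\CN_2$, then $q_N$ is not in the orbit of $z$, and $\St(q_N)=1$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\CX$ consist of letters $A_{r,s}$, $E_r$, $Z_{r,i}$ and $X_{\lambda,i}$, where $0\le r<m$, $0\le s\le\max(\mu_r,\nu_r)$, $0\le i\le3$ and $\lambda=1,2$. We read words in $\CX$ and $\tau$ as elements of $H$ by means of the map $X\mapsto\hat X$ of Lemma \ref{le:table}. Put $\bar A_{r,0}=A_{r,0}\tau$ and $\bar A_{r,s}=A_{r,s}$ for $s\ge1$. Choose $u$ for the following table.
$$
\begin{array}{l|l|l}
X & W(X,0) & W(X,1)\\ \hline
A_{r,s},\ s\ge1 & \bar A_{r,s-1} & 1\\
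A_{r,0} & 1 & \bar A_{r,\mu_r-1}\\
E_r & E_0^2 \text{ if } r=m-1, \text{ else } E_{r+1} & 1 \text{ if } r\in R_1\cup R_2, \text{ else } \bar A_{r,\nu_r}\\
Z_{r,i} & Z_{(r+1)\bmod m,\,i} & X_{\lambda,i} \text{ if } r\in R_\lambda, \text{ else } E_0Z_{0,i}E_0^{-1}\\
X_{\lambda,i} & X_{\lambda,i}^\lambda & a^iba^{-i}
\end{array}
$$
A \emph{step} transforms a word as follows. Every letter $X^{\pm1}$ is replaced by $W(X,e)^{\pm1}$, where $e$ is the parity of the number of letters $\tau^{\pm1}$ to its left, and the old letters $\tau^{\pm1}$ are deleted. By Lemma \ref{le:table} and (P1), if $w$ has an even number of letters $\tau^{\pm1}$ and a step turns it into $w'$, then $w\Rightarrow^jw'$.

For $N=mk+r$ put
$$
g_N=\bar A_{r,\nu_r}^{\,2^k}E_0,\qquad w_{N,i}=g_NZ_{0,i}\,g_N^{-1}.
$$
In a word $gZg^{-1}$ a letter of $g$ and its mirror image have the same parity, so we need only follow the left half and the central letter. After $\nu_r$ steps the letters $A$ form the word $(A_{r,0}\tau)^{2^k}$. As long as the exponent exceeds $1$, every further $\mu_r$ steps halve it. So after $\nu_r+\mu_rk=f(N)$ steps they form the word $A_{r,0}\tau$, and in all these steps the letters $E$ and $Z$ have parity $0$. Writing $f(N)=mk'+r'$, we see that the left half has become $A_{r,0}\tau E_{r'}^{2^{k'}}$ and the central letter has become $Z_{r',i}$. One more step gives $X_{\lambda,i}$ if $r'\in R_\lambda$, and $w_{f(N),i}$ otherwise. Therefore for every $N\in\CN_\lambda$ there is $M$ such that
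\begin{equation}\label{eq:halt}
w_{N,i}\Rightarrow^M X_{\lambda,i}\qquad(0\le i\le3).
\end{equation}

From now on we omit $\iota_u$. Since $\tau X_{\lambda,i}\tau^{-1}\Rightarrow^ja^iba^{-i}$, condition (P4) shows that for fixed $\lambda$ no two of the four elements $X_{\lambda,i}\in L$ commute. The element $\theta(X_{\lambda,0})\in L$ is non-trivial, because $\theta^j(X_{\lambda,0})=X_{\lambda,0}^\lambda$. So it commutes with at most one of them. Hence we can fix $i\in\{1,2,3\}$ such that Lemma \ref{le:stab} applies to $X=X_{\lambda,0}$, $Y=X_{\lambda,i}$ for both values of $\lambda$. Fix a large odd $n$ and put
$$
q_N=[w_{N,0}^n,w_{N,i}^n],\qquad z=[X_{1,0}^n,X_{1,i}^n],\qquad z'=[X_{2,0}^n,X_{2,i}^n].
$$
Then $\St(z)\cap[L,L]\ne1$ and $\St(z')=1$. By \eqref{eq:halt} and \eqref{eq:orbit}, a product of commutators of elements of $L$ carries $q_N$ to $z$ if $N\in\CN_1$, and to $z'$ if $N\in\CN_2$. Points of one orbit have stabilizers conjugate in $L$, and both statements follow.
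\end{proof}

\section{Undecidability for three and four pairs}
\label{se:three}

\subsection{The modular group}

Let $G=\PSL_2(\Z)$, and consider its elements
$$
T=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
y=\begin{pmatrix}1&0\\-1&1\end{pmatrix},\qquad
S=TyT,\qquad x=T^4.
$$
They satisfy
\begin{equation}\label{eq:modular}
S^2=1,\qquad STS=y,\qquad T^{-1}yT=yTy^{-1},\qquad T^{-2}yT^2=x^{-1}y^{-1}.
\end{equation}
It is classical that $L=\langle x,y\rangle$ is free on $x,y$ and has index $6$; it is the image of the congruence subgroup $\Gamma^0(4)$. It contains the image $\Delta$ of $\Gamma(4)$, which is normal in $G$ and contains $x$ and $y^4$.

Put $\bar H=H/\langle\tau^2\rangle_H$ and define $\kappa:L\to\bar H$ by $\kappa(x)=a$, $\kappa(y)=\tau$.

\begin{lemma}\label{le:sections}
For every element $k$ of the fourth derived subgroup $\bar H^{(4)}$ there is $c\in\Delta$ such that
$$
\kappa(c)=\kappa(ScS)=\kappa(TcT^{-1})=1,\qquad \kappa(T^{-1}cT)=k.
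$$
\end{lemma}

\begin{proof}
The subgroup $P=\langle a,b\rangle$ has index $2$ in $\bar H$. It lies in $\kappa(\Delta)$, since $a=\kappa(x)$ and $b=\kappa(yxy^{-1})$. For $g\in\{1,S,T\}$ put
$$
\Delta_g=\{c\in\Delta\mid\kappa(gcg^{-1})=1\},\qquad K_g=\kappa(T^{-1}\Delta_gT).
$$
Then $\Delta_g$ is normal in $\Delta$, so $K_g$ is normalized by $P$. We have $y^4\in\Delta_1$, $x\in\Delta_S$ and $T^{-1}[y^2,x]T\in\Delta_T$. By \eqref{eq:modular} this gives
$$
b\in K_1,\qquad a\in K_S,\qquad [a^{-1}b^{-1},a]\in K_T.
$$
Killing any one of these three elements makes $P$ abelian, so each $K_g$ contains $P'$. The subgroup $[[\Delta_1,\Delta_S],\Delta_T]$ lies in $\Delta_1\cap\Delta_S\cap\Delta_T$. Its image under $c\mapsto\kappa(T^{-1}cT)$ contains $[P'',P']\supseteq P'''\supseteq\bar H^{(4)}$.
\end{proof}

\begin{proposition}\label{pr:modular}
There is a programmable family for $L\le\PSL_2(\Z)$ in which $\theta_u(x)=T$ and $\theta_u(y)$ has order $2$ for every $u$.
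\end{proposition}

\begin{proof}
Define endomorphisms $\sigma,\rho$ of $H$ by
$$
\sigma(a)=a^4,\qquad \rho(a)=a^4b^{-4},\qquad \sigma(\tau)=\rho(\tau)=b.
$$
The map $\rho^2$ is zero on the abelianization of $H$, so $\rho^8(H)\le H^{(4)}$. Given $u$, let $k$ be the image of $\rho^8(u)$ in $\bar H$, and take $c$ from Lemma \ref{le:sections}. Put $\iota_u(a)=T$ and $\iota_u(\tau)=cSc^{-1}$. Then $\iota_u$ factors through $\bar H$, and we put $\theta_u=\iota_u\kappa$. Condition (P1) is clear.

We have $\iota_u(\tau)=c_0S$ with $c_0=c\cdot Sc^{-1}S\in\ker\kappa$, so $\iota_u(b)=c_0yc_0^{-1}$. Thus $a^4\Rightarrow a$ and $b\Rightarrow\tau$. Consequently $\sigma(g)\Rightarrow g$ and $\rho(g)\Rightarrow g$ for all $g\in H$. Further, $\kappa$ maps the element
$$
\iota_u(a^{-1}\tau a^{-1})=(T^{-1}cT)\,y\,(Tc^{-1}T^{-1})
$$
to $k\tau$. So $t=a^{-1}\tau a^{-1}b^{-1}$ satisfies $t\Rightarrow\rho^8(u)\Rightarrow^8u$. This is (P3) with $d=9$.

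Consider the subgroup $D=\{g\in H\mid\tau g\tau^{-1}\Rightarrow1\}$. It contains $a^4$, because $b^4\Rightarrow1$. It is normalized by $h=ba^4b^{-1}$, because $\iota_u(\tau h\tau^{-1})\in\Delta\le L$. Hence it contains $\sigma^3(a)=a^{64}$ and $\sigma^3(\tau)=ha^{16}h^{-1}$. So $\sigma^3(H)\le D$, and (P2) holds with $\pi=\sigma^9$.

Finally, the involution $\iota_u(\tau)$ does not fix the cusp $\infty$, whose stabilizer is $\langle T\rangle$. So the elements $\iota_u(a^iba^{-i})$ are parabolic with distinct fixed points, which gives (P4).
\end{proof}

\subsection{Three pairs in a free group}

\begin{theorem}\label{th:three}
The problems $\GPCP_3(F_2)$ and $\KPCP_3(F_2)$ are undecidable. The first one is undecidable for a fixed list of three pairs.
\end{theorem}

\begin{proof}
Let $F$ be free on $s_1,s_2$, let $r=s_1s_2s_1(s_2s_1s_2)^{-1}$, and let $B_3=F/\langle r\rangle_F$ be the braid group. Recall that $s_1\mapsto T$, $s_2\mapsto y$ defines an epimorphism $B_3\to\PSL_2(\Z)$ with kernel $\langle(s_1s_2)^3\rangle$. In particular, it is injective on the elements of exponent sum zero.

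Apply Theorem \ref{th:simulation} to the family of Proposition \ref{pr:modular} to get $\theta$, $z$ and $q_N$. Let $\omega\in F$ represent $\theta(y)$. Define endomorphisms of $F$ by the images of $(s_1,s_2)$:
$$
\alpha=(s_1^4,\ s_2),\qquad \beta=(s_1,\ \omega),\qquad \gamma=(s_1,\ \alpha(\omega)).
$$
Then $\gamma\alpha=\alpha\beta$. Since $\theta(y)$ has order $2$, the word $\omega$ is not a power of $s_1$. So the three endomorphisms have non-abelian images and are injective.

\medskip
\noindent{\bf Claim 1.} $\gamma(g)=\alpha(h)$ if and only if $g=\alpha(c)$ and $h=\beta(c)$ for some $c\in F$.

\medskip
Put $C=\alpha\beta(F)=\langle s_1^4,\alpha(\omega)\rangle$. By injectivity it suffices to show that $\gamma(F)\cap\alpha(F)=C$. The group $F$ is the amalgamated product of $\langle s_1\rangle$ and $\alpha(F)$ over $\langle s_1^4\rangle$, and $\langle s_1^4\rangle\le C\le\alpha(F)$. An element of $\gamma(F)=\langle s_1,C\rangle$ outside $C$ is an alternating product of elements of $\langle s_1\rangle\setminus\langle s_1^4\rangle$ and $C\setminus\langle s_1^4\rangle$, with at least one factor of the first kind. By the normal form theorem it does not lie in $\alpha(F)$. This proves the claim.

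\medskip
Let $\phi,\psi:F_3\to F$ correspond to the three pairs
$$
(\gamma(s_1),\alpha(s_1)),\qquad(\gamma(s_2),\alpha(s_2)),\qquad(\gamma(r),1).
$$

\medskip
\noindent{\bf Claim 2.} Let $p,p'\in F$. The equation $\gamma(p)\phi(w)=\psi(w)\gamma(p')$ has a solution if and only if
\begin{equation}\label{eq:braid}
p\,\beta(c)=\alpha(c)\,p'\quad\text{in }B_3
\end{equation}
for some $c\in F$. It has a solution with $\psi(w)\ne1$ if and only if \eqref{eq:braid} holds for some $c\ne1$.

\medskip
The pairs $(s_1,s_1)$, $(s_2,s_2)$, $(r,1)$ generate Mihailova's subgroup $\{(g,h)\in F\times F\mid g=h\text{ in }B_3\}$. So the values of $(\phi(w),\psi(w))$ are exactly the pairs $(\gamma(g),\alpha(h))$ with $g=h$ in $B_3$. For such a pair the equation reads $\gamma(pgp'^{-1})=\alpha(h)$. By Claim 1 this means that $g=p^{-1}\alpha(c)p'$ and $h=\beta(c)$ for some $c$, and then $\psi(w)=\alpha\beta(c)$. The claim follows.

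\medskip
Let $\bar c$ be the image of $\alpha(c)$ in $\PSL_2(\Z)$. The map $c\mapsto\bar c$ is an isomorphism $F\to L$, and the image of $\beta(c)$ is $\theta(\bar c)$. Suppose that $p,p'\in[F,F]$ represent $q,q'\in[L,L]$. Then \eqref{eq:braid} implies $q\cdot\bar c=q'$. The converse holds when $\bar c\in[L,L]$, since then both sides of \eqref{eq:braid} have exponent sum zero.

Take $q=q_N$ and $q'=z$. By Theorem \ref{th:simulation} we get an instance of $\GPCP_3(F)$, computable from $N$, which is solvable for $N\in\CN_1$ and unsolvable for $N\in\CN_2$. Taking $q=q_N$ and $p'=p$, we get the instance $(\gamma(p)\phi\gamma(p)^{-1},\psi)$ of $\KPCP_3(F)$ with the same property. An algorithm for either problem would separate $\CN_1$ from $\CN_2$.
\end{proof}

Equation \eqref{eq:braid} and its image in $\PSL_2(\Z)$ involve only two pairs, so the last two paragraphs of the proof also give the following.

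\begin{corollary}\label{co:modular}
The problems $\GPCP_2$, $\PCP_2$ and $\KPCP_2$ are undecidable in $\PSL_2(\Z)$ and in $B_3$.
\end{corollary}

\subsection{$\PCP$ with four pairs}

In Theorem \ref{th:three} the kernels of $\phi$ and $\psi$ intersect non-trivially, so those instances say nothing about $\PCP_3$. With one more pair we can make one of the maps injective.

\begin{theorem}\label{th:four}
The problem $\PCP_4(F_2)$ is undecidable, even if $\psi$ is a fixed isomorphism onto a subgroup of index $3$.
\end{theorem}

\begin{proof}
Take $G=H$ and let every $\iota_u$ be the identity. Let $\tau$ and $a$ act on $\{0,1,2\}$ as the transpositions $(0\,1)$ and $(0\,2)$. The stabilizer $L$ of $0$ has the free basis $\tau^2$, $a^2$, $h=a\tau a^{-1}$, $b$. Define an endomorphism $\sigma$ of $H$ by $\sigma(a)=h$, $\sigma(\tau)=a^2$, and put
$$
\theta_u(\tau^2)=1,\qquad\theta_u(a^2)=\tau,\qquad\theta_u(h)=a,\qquad\theta_u(b)=\sigma^4(u).
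$$
By Theorem \ref{th:simulation} it suffices to show that this family is programmable. Conditions (P1) and (P4) are clear. Since $\sigma(g)\Rightarrow g$ for all $g$, condition (P3) holds with $t=b$ and $d=5$.

Let $D_k$ be the subgroup of all $g\in H$ for which there is $g'\in H$ such that $g'\Rightarrow^kg$ and $\tau g'\tau^{-1}\Rightarrow1$ for every $u$. Condition (P2) says that $D_5=H$. For $g\in H$ write $\sigma(g)=ph^i$ with $p\in\langle a^2\rangle_H$. Then $ph^2p^{-1}\Rightarrow ga^2g^{-1}$. Moreover, $\tau h^2\tau^{-1}=b\tau^2b^{-1}\Rightarrow1$, and $\tau p\tau^{-1}\in L$ because $a^2$ acts trivially on $\{0,1,2\}$. Hence $\langle a^2\rangle_H\le D_1$.

Conjugating by elements of $\sigma(H)$, we see that if $\langle g\rangle_H\le D_k$ and $g\Rightarrow g_1$ for every $u$, then $\langle g_1\rangle_H\le D_{k+1}$. The relations $a^2\Rightarrow\tau$, $h\Rightarrow a$ and $[a,\tau^2]=h^2\tau^{-2}\Rightarrow a^2$ now give in turn
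$$
\langle\tau\rangle_H\le D_2,\qquad\langle a\rangle_H\le D_3,\qquad\langle\tau,a^2\rangle_H\le D_4,\qquad D_5=H,
$$
as required.
\end{proof}

\begin{corollary}\label{co:over}
If a finitely generated group $G$ has a non-abelian free subgroup, then $\GPCP_3(G)$, $\KPCP_3(G)$ and $\PCP_4(G)$ are undecidable.
\end{corollary}

\section{Two pairs in free groups}
\label{se:two}

In this section $F$ is a free group of finite rank, $C_1\le F$ has rank $2$, and $\theta:C_1\to F$ is an injective homomorphism. Put
$$
C_0=F,\qquad C_{k+1}=\theta^{-1}(C_k).
$$
Thus $C_k$ is the domain of $\theta^k$, and $\theta(C_{k+1})=C_k\cap\theta(C_1)$. The intersection of two subgroups of rank at most $2$ in a free group has rank at most $2$ \cite{Tardos}. So all $C_k$, $k\ge1$, have rank at most $2$. They can be computed by Stallings foldings \cite{Stallings}.

\subsection{Invariant splittings}

A \emph{splitting} of a free group $C$ of rank $2$ is a simplicial tree $S$, not a point, with a minimal action of $C$ whose edge stabilizers are trivial. A \emph{branch point} is a vertex of valence at least $3$, and a \emph{natural edge} is a segment between consecutive branch points. We use the same terms for their images in $S/C$. Up to subdivision, the graph of groups $S/C$ is one of the following: a rose, a theta graph or a dumbbell with trivial vertex groups; a loop with vertex group $\Z$; a loop with a pendant edge whose free end has group $\Z$; a segment with $\Z$ at both ends. In particular:
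\begin{itemize}
\item[(S1)] there are at most three orbits of natural edges, vertex stabilizers are cyclic, and a vertex has finite valence exactly when its stabilizer is trivial;
\item[(S2)] $S/C$ stays connected when the vertices with non-trivial groups are removed.
\end{itemize}
For a non-abelian finitely generated subgroup $K\le C$, let $S[K]$ be its minimal subtree. It meets every orbit of edges of $S$. Otherwise $K$ would fix a vertex of a splitting obtained by collapsing edges of $S$, contrary to (S1).

A \emph{weight} $v$ on $S$ assigns a real number to every orbit of natural edges. We extend it additively to segments between branch points.

\begin{definition}
Suppose that $C_k$ and $C_{k+1}$ have rank $2$. A splitting $S$ of $C_k$ is \emph{invariant} if it is equipped with a homeomorphism $f:S[C_{k+1}]\to S[\theta C_{k+1}]$ such that $f(gp)=\theta(g)f(p)$ for all $g\in C_{k+1}$ and all points $p$. It is \emph{unbalanced} if, in addition, there is an integer weight $v$ on $S$ such that $v(f(e))\ge v(e)$ for all natural edges $e$ of $S[C_{k+1}]$, with at least one inequality strict.
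\end{definition}

For the rest of this subsection we assume that
\begin{equation}\label{eq:strict}
C_1>C_2>C_3>\cdots\quad\text{are distinct and all have rank }2.
\end{equation}
Our aim is to find an unbalanced splitting.

Let $T$ be the Cayley tree of $F$. Consider the core graphs $\Gamma_k=T[C_k]/C_k$ and $\Gamma_k'=T[\theta C_k]/\theta C_k$, and the immersions $\Gamma_{k+1}\to\Gamma_k\leftarrow\Gamma'_{k+1}$. These are surjective. If the first one were bijective on edges, it would be an isomorphism, since the Euler characteristics agree. So by \eqref{eq:strict} the number of edges of $\Gamma_k$ tends to infinity.

\begin{lemma}\label{le:exists}
There is $D$ such that, for infinitely many $m$, collapsing the natural edges of length at most $D$ in $T[C_m]$ gives an invariant splitting of $C_m$.
\end{lemma}

\begin{proof}
Pass to an infinite set of indices $m$ along which the graphs $\Gamma_m$, $\Gamma_{m+1}$, $\Gamma'_{m+1}$ have fixed topological types, and the length of each of their natural edges is either constant or tends to infinity. Call the edge \emph{short} or \emph{long} accordingly, and let $D$ bound the short lengths. Below $m$ is large, and ``bounded'' means bounded independently of $m$. Let $K\subset\Gamma_m$ be the union of the branch points and the short edges. Since $\Gamma_m$ has a long edge, collapsing the lifts of $K$ gives a splitting $S$ of $C_m$.

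\medskip
\noindent{\bf Claim 1.} A natural edge $e$ of $\Gamma_{m+1}$ or $\Gamma'_{m+1}$ is mapped into $K$ if and only if it is short.

\medskip
The image of $e$ is a reduced path made of natural edges, so a short edge is mapped into $K$. Conversely, let $e$ be mapped into $K$. If $K$ is a forest, then $e$ has length at most $3D$.

Suppose that $K$ contains a circle. The girth of $\Gamma_k$ is non-decreasing in $k$, so it is bounded for all $k$. So is the girth of $\Gamma'_k$, because $\theta$ multiplies translation lengths by at most a constant. Hence the graph containing $e$ has a circle made of short edges. In a core graph of rank $2$ a natural edge either is a loop or meets every circle. Therefore $e$ lies in a component $K'$ of the preimage of $K$ that contains a circle. This component immerses into a component $K_0$ of $K$, whose fundamental group is cyclic by (S1). Thus $K'$ embeds into the $N$-fold cover of $K_0$, where $N$ is the index of $\pi_1K'$ in $\pi_1K_0$.

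For a suitable representative $g\in C_m$ of a generator of $\pi_1K_0$, the number $N$ is the least positive exponent with $g^N\in C_{m+1}$, respectively $g^N\in\theta C_{m+1}$. These conditions say that $\theta^m(g)^N\in C_1$, respectively $g^N\in\theta C_1$. So $N$ is at most the number of vertices of $\Gamma_1$, respectively $\Gamma'_1$. Hence $e$ has bounded length, which proves the claim.

\medskip
By Claim 1, the trees $S[C_{m+1}]$ and $S[\theta C_{m+1}]$ are equivariantly homeomorphic to the trees obtained from $T[C_{m+1}]$ and $T[\theta C_{m+1}]$ by collapsing \emph{clusters}, that is, components of the union of the branch points and the short edges. The next claim therefore completes the proof.

\medskip
\noindent{\bf Claim 2.} There is a $\theta$-equivariant bijection between the clusters of $T[C_{m+1}]$ and those of $T[\theta C_{m+1}]$ that preserves betweenness in both directions.

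\medskip
Fix a $\theta$-equivariant quasi-isometry $\Phi:T[C_1]\to T[\theta C_1]$, independent of $m$. It carries the ends of $T[C_{m+1}]$ onto the ends of $T[\theta C_{m+1}]$. Branch points are the centres of triples of ends. So for every branch point $p$ of the first tree there is a branch point $p^*$ of the second at bounded distance from $\Phi(p)$. The same holds for a quasi-inverse of $\Phi$. For large $m$, branch points at bounded distance lie in one cluster. Hence $p\mapsto p^*$ induces an equivariant bijection of clusters.

If a branch point $p$ lies on the segment between branch points $p_1,p_2$, then $p^*$ is at bounded distance from $[p_1^*,p_2^*]$. The projection of $p^*$ to that segment is a branch point, so it lies in the cluster of $p^*$. Together with the symmetric argument, this proves the claim.
\end{proof}

Fix such a splitting $S$ of $C_m$. For $k\ge m$ put $S_k=S[C_k]$ and $Q_k=S_k/C_k$. The restriction of $f$ makes each $S_k$ an invariant splitting. The inclusion $i$ and the map $f$ are embeddings $S_{k+1}\to S_k$. They induce surjections $i,f:Q_{k+1}\to Q_k$ with $if=fi$. Number the natural edges of each $Q_k$, and define matrices $A_k,A'_k$, taking weights on $S_k$ to weights on $S_{k+1}$, by
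$$
(A_kv)(e)=v(e),\qquad(A'_kv)(e)=v(f(e)).
$$
They have non-negative integer entries and no zero rows or columns.

\begin{lemma}\label{le:finite}
The sequence $(A_k,A'_k)$ takes finitely many values.
\end{lemma}

\begin{proof}
Let $p\in S_{k+2}$ be a point such that $f(p)$ has trivial stabilizer. For $g\in C_{k+1}$ we have
\begin{equation}\label{eq:square}
f(gp)\in C_{k+1}f(p)\ \Longrightarrow\ \theta(g)\in C_{k+1}\ \Longrightarrow\ g\in C_{k+2}.
\end{equation}
So, with finitely many exceptions, a point of $Q_{k+2}$ is determined by its images under $i$ and $f$. Consequently, for a generic point $p\in Q_{k+1}$ the map $f$ embeds $i^{-1}(p)$ into $i^{-1}(f(p))$, and $i$ embeds $f^{-1}(p)$ into $f^{-1}(i(p))$. The cardinalities of generic fibres are the column sums of our matrices. Hence the largest column sums of $A_k$ and $A_k'$ do not increase with $k$. The matrices have at most three rows and columns, and the lemma follows.
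\end{proof}

By a \emph{thread} we mean a sequence of embedded circles $\gamma_k\subset\Gamma_k$, defined for large $k$, such that $\gamma_{k+1}$ covers $\gamma_k$ and the lengths $|\gamma_k|$ tend to infinity.

\begin{lemma}\label{le:isometric}
Suppose that $A_jv=A'_jv$ for a non-zero weight $v$ on $S_j$ with non-negative integer values. Then:
\begin{itemize}
\item[1)] the vectors $A_{k-1}\cdots A_jv$, $k>j$, are bounded;
\item[2)] there is a thread.
\end{itemize}
\end{lemma}

\begin{proof}
Divide every natural edge $e$ of $S_j$ into $v(e)$ edges, collapsing it if $v(e)=0$. This gives a splitting $U$ of $C_j$. Put $U_k=U[C_k]$, and let $E_k$ be the set of oriented edges of $U_k/C_k$. The sum of the entries of $A_{k-1}\cdots A_jv$ is $|E_k|/2$. Since $A_jv=A'_jv$, the map $f$ induces a $\theta$-equivariant simplicial embedding $U_{j+1}\to U_j$. Its restrictions and the inclusions give commuting maps $f,i:E_{k+1}\to E_k$. As in \eqref{eq:square}, an element of $E_{k+2}$ is determined by its two images in $E_{k+1}$.

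Let $\Omega$ be the inverse limit of the sets $E_k$ under $i$. The map $f$ acts on $\Omega$. By induction on $k$, a point $\omega=(\omega_k)$ is determined by the sequence $(f^r\omega)_{j+1}$, $r\ge0$. Therefore the set
$$
P=\{\omega\in\Omega\mid f^{60}\omega=\omega\}
$$
is finite. We show that $|E_k|\le|P|$ for large $k$.

The valence in $U_k$ of the terminal vertex of $\omega_k$ does not increase with $k$. Let $n(\omega)\le\infty$ be its eventual value; then $n(f\omega)\ge n(\omega)$. In each $E_k$ the edges ending at branch points form a non-empty set of at most six elements, and $i$ maps these sets into each other. So $\Omega_3=\{\omega\mid n(\omega)\ge3\}$ is a non-empty $f$-invariant set of at most six points. It contains a periodic point, and all its periodic points lie in $P$.

Let $\omega\in P$ with $n(\omega)<\infty$. For large $k$ the terminal vertex of $\omega_k$ has trivial group, and $i$ identifies the sets of edges ending at these vertices. This gives $n(\omega)$ points of $\Omega$, including $\omega$, which we call the \emph{neighbours} of $\omega$. As $f^{60}$ is induced by an embedding of trees, it permutes the neighbours. If $n(\omega)=2$, it fixes both of them. If $n(\omega)\ge3$, they are periodic points of $\Omega_3$. In either case they lie in $P$.

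Now take $k$ so large that the valences have stabilized for all points of $P$. The set $\{\omega_k\mid\omega\in P\}$ is non-empty and closed under reversal. If it contains an edge ending at a vertex with trivial group, then it contains all edges ending there. By (S2) it is the whole of $E_k$. This proves 1).

By 1), the surjections $U_{k+1}/C_{k+1}\to U_k/C_k$ are isomorphisms of graphs for large $k$. The number of non-trivial vertex groups is $2$ minus the first Betti number of the graph, so these groups correspond to each other. Since $C_{k+1}\ne C_k$, at every step at least one of them is replaced by a proper subgroup. Choose a vertex at which this happens infinitely often. Its preimage in $\Gamma_k$ is a connected subgraph with infinite cyclic fundamental group. The unique circles $\gamma_k$ in these subgraphs form a thread.
\end{proof}

\begin{proposition}\label{pr:unbalanced}
If \eqref{eq:strict} holds, then some $C_k$ has an unbalanced splitting.
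\end{proposition}

\begin{proof}
If there is a thread, fix one, and choose $m$ in Lemma \ref{le:exists} so large that $\gamma_m$ is defined and $|\gamma_m|>3D$. Then no $\gamma_k$, $k\ge m$, is collapsed to a point in $Q_k$. Let $c_k\ne0$ be the vector of zeros and ones recording the natural edges of $Q_k$ that it crosses. If there is no thread, take any $m$ given by the lemma and put $c_k=0$.

Suppose that no $S_k$ is unbalanced. By Lemma \ref{le:finite} there is $j$ such that $(A_l,A'_l,c_l)=(A_j,A'_j,c_j)$ for infinitely many $l>j$. For such $l$ put
$$
R=A_{l-1}\cdots A_{j+1},\qquad X_l=RA_j,\qquad Y_l=RA'_j,
$$
and let $\mu_l>0$ be the spectral radius of the square matrix $X_l$. Both $A_lRA'_j$ and $A'_lRA_j$ pull weights back along $f:S_{l+1}\to S_j$, so they are equal. This says that $A_jY_l=A'_jX_l$. Multiplying by $R$, we get $X_lY_l=Y_lX_l$.

By the Perron--Frobenius theorem the cone $\{v\ge0\mid X_lv=\mu_lv\}$ is non-zero. It is invariant under $Y_l$, which has no zero column. By Brouwer's theorem it contains $v\ne0$ with $Y_lv=\nu v$, $\nu>0$. Then $\nu A_jv=\mu_lA'_jv$. If $\nu\ne\mu_l$, then one of $w=\pm v$ solves the system
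$$
(A'_j-A_j)w\ge0,\qquad(A'_j-A_j)w\ne0.
$$
This system then has an integer solution too, so $S_j$ is unbalanced. Hence $\nu=\mu_l$, and $v$ lies in the cone $V=\{v\ge0\mid A_jv=A'_jv\}$.

The cone $V$ does not depend on $l$ and is generated by finitely many integer vectors. Applying Lemma \ref{le:isometric} to them, we find $M$ such that $\|X_lv\|_1\le M\|v\|_1$ for all $v\in V$ and all our $l$. So $\mu_l\le M$.

On the other hand, $V\ne0$, so by the same lemma a thread exists, and we have fixed one. The circle $\gamma_l$ covers $\gamma_j$ with degree $N_l=|\gamma_l|/|\gamma_j|$. Computing its weight in two ways, we get $\langle c_l,X_lw\rangle=N_l\langle c_j,w\rangle$ for every weight $w$ on $S_j$. Since $c_l=c_j\ne0$, the number $N_l$ is an eigenvalue of $X_l$. Thus $\mu_l\ge N_l\to\infty$, a contradiction.
\end{proof}

\subsection{The algorithm}

We no longer assume \eqref{eq:strict}. The following fact is well known.

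\begin{lemma}\label{le:parikh}
Given $g_0,\ldots,g_r,h_1,\ldots,h_r\in F$, one can compute a formula of Presburger arithmetic defining the set of $(n_1,\ldots,n_r)\in\Z^r$ with $g_0h_1^{n_1}g_1\cdots h_r^{n_r}g_r=1$. Hence solvability of finite systems of such equations and their negations, with repeated variables allowed, is decidable.
\end{lemma}

\begin{proof}
The words representing $1$ in $F$ form a context-free language. Context-free languages are effectively closed under inverse homomorphisms and under intersections with regular languages. So for each choice of signs of the $n_i$ the set is effectively semilinear, by Parikh's theorem \cite{Parikh}.
\end{proof}

\begin{proposition}\label{pr:algorithm}
There is an algorithm that, given $\theta$ and $q\in F$, decides whether the equation
\begin{equation}\label{eq:main}
x=q\,\theta(x),\qquad x\in C_1,
\end{equation}
has a solution and, when $q=1$, whether it has a non-trivial solution.
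\end{proposition}

\begin{proof}
Suppose that $q\in C_k$. Then every solution lies in $C_{k+1}$: if $x\in C_i$ with $i\le k$, then $\theta(x)=q^{-1}x\in C_i$, so $x\in C_{i+1}$. Hence there is no solution unless $q=c\,\theta(c')$ for some $c,c'\in C_{k+1}$. This condition is decidable, since membership in rational subsets of $F$ is decidable \cite{Benois}. If it holds, the substitution $x'=c'x$ replaces $q$ by $c'c\in C_{k+1}$. For $q=1$ we take $c=c'=1$. Thus for any given $k$ we may assume that $q\in C_k$ and that all solutions lie in $C_{k+1}$.

We compute $C_1,C_2,\ldots$ and, in parallel, search for an unbalanced splitting of one of them. The search is effective: a splitting is given by a finite marked graph of groups, minimal subtrees are computed by folding, and $f$ is given by its values on a finite fundamental domain. By Proposition \ref{pr:unbalanced} we eventually arrive at one of three cases.

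\medskip
\noindent{\bf Case 1.} Some $C_k$ is cyclic. Then $x$ is a power of a known element, and Lemma \ref{le:parikh} applies.

\medskip
\noindent{\bf Case 2.} We have found an unbalanced splitting $S$ of $C_k$, with its map $f$ and weight $v$. Fix a branch point $o$ of $S[C_{k+1}]$, and let $x$ be a solution. Summing over the natural edges $e$ of $S[C_{k+1}]$ in the segment $[o,xo]$, we get
\begin{align*}
\sum_e\bigl(v(f(e))-v(e)\bigr)&=v([f(o),\theta(x)f(o)])-v([o,xo])\\
&=v([qf(o),xf(o)])-v([o,xo]).
\end{align*}
The right-hand side is at most the computable number
$$
M=\bigl(d(o,qf(o))+d(o,f(o))\bigr)\max|v|,
$$
where $d$ counts natural edges of $S$. The terms on the left are non-negative integers, and they are positive on some orbit of edges. So $[o,xo]$ contains at most $M$ edges of that orbit. Collapse all other orbits in $S[C_{k+1}]$. We can find a basis $y,z$ of $C_{k+1}$ such that $y$ fixes the image of $o$, and the resulting splitting is either $\langle y\rangle*\langle z\rangle$ or the HNN extension of $\langle y\rangle$ over the trivial group with stable letter $z$. In both cases
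$$
x=y^{n_0}z^{m_1}y^{n_1}\cdots z^{m_M}y^{n_M}
$$
for some integers $n_i,m_i$, and Lemma \ref{le:parikh} applies.

\medskip
\noindent{\bf Case 3.} Some $C_k=C_{k+1}$ has rank $2$. Then $\theta$ is an injective endomorphism of $C_k$. For automorphisms of free groups the twisted conjugacy problem is decidable \cite{BMMV} and a basis of the fixed subgroup is computable \cite{BoMa}. This answers both questions if $\theta(C_k)=C_k$. Otherwise put $x'=\theta(x)$. Equation \eqref{eq:main} becomes $x'=q^{-1}\theta^{-1}(x')$, which is an equation of the same kind for $\theta^{-1}:\theta(C_k)\to C_k$. The domains $\theta^i(C_k)$ of the iterates of this map satisfy \eqref{eq:strict}. So the search for the new equation ends in Case 2.
\end{proof}

\begin{theorem}\label{th:two}
The problems $\GPCP_2(F)$, $\PCP_2(F)$ and $\KPCP_2(F)$ are decidable in every free group $F$ of finite rank.
\end{theorem}

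\begin{proof}
Instances with one pair are covered by Lemma \ref{le:parikh}. Consider the equation $q\phi(w)=\psi(w)$ for $\phi,\psi:F_2\to F$, with $q=1$ in the homogeneous problems. A homomorphism $F_2\to F$ either is injective or has cyclic image, and we can tell which.

If both images are cyclic, then both maps factor through $\Z^2$. Then $[x_1,x_2]$ is a solution for $\PCP_2$. For the other two problems we may assume that $w=x_1^{n_1}x_2^{n_2}$ and apply Lemma \ref{le:parikh}.

Otherwise, by symmetry, we may assume that $\psi$ is injective, so the two homogeneous problems coincide. If $\phi(F_2)$ is cyclic, then all solutions lie in $\psi^{-1}(q\phi(F_2))$. This set is empty or a coset of a cyclic subgroup, and it can be computed by foldings. So Lemma \ref{le:parikh} applies again. If $\phi$ is injective, apply Proposition \ref{pr:algorithm} to $C_1=\psi(F_2)$ and $\theta=\phi\psi^{-1}$.
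\end{proof}

By Corollary \ref{co:modular}, Theorem \ref{th:two} does not extend to virtually free groups. Combining it with Theorem \ref{th:three}, we obtain the threshold.

\begin{theorem}\label{th:main}
Let $F$ be a non-abelian free group of finite rank and let $n\ge1$. Each of the following problems is decidable if and only if $n\le2$:
\begin{itemize}
\item[1)] $\GPCP_n(F)$;
\item[2)] $\KPCP_n(F)$;
\item[3)] the endomorphism double twisted conjugacy problem in $F_n$.
\end{itemize}
\end{theorem}

\begin{thebibliography}{99}

\bibitem{BM} L.~Bartholdi and I.~Mitrofanov, \emph{The word and order problems for self-similar and automata groups}, arXiv:1710.10109.

\bibitem{Benois} M.~Benois, \emph{Parties rationnelles du groupe libre}, C. R. Acad. Sci. Paris S\'er. A \textbf{269} (1969).

\bibitem{BMMV} O.~Bogopolski, A.~Martino, O.~Maslakova and E.~Ventura, \emph{The conjugacy problem is solvable in free-by-cyclic groups}, Bull. London Math. Soc. \textbf{38} (2006).

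\bibitem{BoMa} O.~Bogopolski and O.~Maslakova, \emph{An algorithm for finding a basis of the fixed point subgroup of an automorphism of a free group}, Internat. J. Algebra Comput. \textbf{26} (2016).

\bibitem{Carvalho} A.~Carvalho, \emph{The Post Correspondence Problem for free groups is undecidable}, arXiv:2607.13951.

\bibitem{CLL} L.~Ciobanu, A.~Levine and A.~D.~Logan, \emph{Post's correspondence problem for hyperbolic and virtually nilpotent groups}, arXiv:2211.12158.

\bibitem{CL} L.~Ciobanu and A.~D.~Logan, \emph{The Post Correspondence Problem and equalisers for certain free group and monoid morphisms}, ICALP 2020, arXiv:2002.07574.

\bibitem{Conway} J.~H.~Conway, \emph{Unpredictable iterations}, Proceedings of the Number Theory Conference, Boulder, 1972.

\bibitem{EKR} A.~Ehrenfeucht, J.~Karhum\"aki and G.~Rozenberg, \emph{The (generalized) Post correspondence problem with lists consisting of two words is decidable}, Theoret. Comput. Sci. \textbf{21} (1982).

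\bibitem{GT} R.~Z.~Goldstein and E.~C.~Turner, \emph{Fixed subgroups of homomorphisms of free groups}, Bull. London Math. Soc. \textbf{18} (1986).

\bibitem{HS} V.~Halava and V.~Salo, \emph{The Post Correspondence Problem with four pairs}, arXiv:2612.09469.

\bibitem{KLR} M.~Kegel, S.~Y.~Li and Q.~Ren, \emph{Small undecidable groups and unrecognizable 4-manifolds}, arXiv:2609.10461.

\bibitem{Logan} A.~D.~Logan, \emph{The equalizer conjecture for the free group of rank two}, arXiv:2003.05270.

\bibitem{Mihailova} K.~A.~Mihailova, \emph{The occurrence problem for direct products of groups}, Dokl. Akad. Nauk SSSR \textbf{119} (1958).

\bibitem{Minsky} M.~Minsky, \emph{Computation: finite and infinite machines}, Prentice-Hall, 1967.

\bibitem{MNU} A.~Myasnikov, A.~Nikolaev and A.~Ushakov, \emph{The Post correspondence problem in groups}, J. Group Theory \textbf{17} (2014), arXiv:1310.5246.

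\bibitem{Neary} T.~Neary, \emph{Undecidability in binary tag systems and the Post correspondence problem for five pairs of words}, STACS 2015.

\bibitem{Parikh} R.~J.~Parikh, \emph{On context-free languages}, J. ACM \textbf{13} (1966).

\bibitem{Stallings} J.~R.~Stallings, \emph{Topology of finite graphs}, Invent. Math. \textbf{71} (1983).

\bibitem{Tardos} G.~Tardos, \emph{On the intersection of subgroups of a free group}, Invent. Math. \textbf{108} (1992).

\end{thebibliography}

\end{document}
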